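\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Particle derivation of a fractional porous-medium equation]{A short
proof of existence and of the mean-field limit for a fractional
porous-medium equation}
\author{Claude}
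\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Holzinger, J\"ungel, and Zamponi constructed weak solutions to a
porous-medium equation with nonlinear fractional pressure and derived this
equation from moderately interacting particles. Short proofs of their
existence theorem, error estimate, and propagation of chaos result are given.
The smoothed empirical measure is compared directly with the solution to the
viscous equation, using Duhamel's formula in one H\"older space. No
intermediate particle system, maximal $L^p$ regularity, or div-curl lemma is
needed. The argument allows for an algebraic instead of a logarithmic
interaction radius and removes a convexity hypothesis. One assertion of the
original existence theorem, the integrability of the entropy dissipation up
to infinite time, fails for some nonlinearities, including the linear one.
It is proved in all cases in which it is true.
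\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

We study the existence of solutions to, and the particle approximation of,
the problem
\begin{equation}\label{1.eq}
  \pa_t\rho = \diver\big(\rho\na(-\Delta)^{-s}f(\rho)\big), \quad
  \rho(0)=\rho^0\quad\mbox{in }\R^d,
\end{equation}
with $0<s<1$, $d\ge 2$, and a nondecreasing function $f$. The density $\rho$
is transported down the gradient of the pressure
$(-\Delta)^{-s}f(\rho)=\K*f(\rho)$, where $\K(x)=c_{d,-s}|x|^{2s-d}$ is the
Riesz kernel. For general $f$, Chen, Holzinger, J\"ungel, and Zamponi
\cite{CHJZ} obtained three results: the existence of weak solutions, an error
estimate for a stochastic particle system, and the propagation of chaos.
Our purpose is to give a simpler and self-contained proof of all three.
References to \cite{CHJZ} are to the arXiv version of September 2021. None of
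its lemmas is used.

\subsection{Problem setting}

The particle model is that of \cite{CHJZ}. It involves a diffusivity
$\sigma\in(0,1)$, an interaction radius $\beta\in(0,1)$, and a kernel
parameter $\zeta>0$. Fix probability densities $\Gamma_1\in C_0^\infty(\R)$
and $W_1\in C_0^\infty(\R^d)$, the latter being even, and put
$\Gamma_r(u)=r^{-1}\Gamma_1(u/r)$ and $W_r(x)=r^{-d}W_1(x/r)$. Fix also
$\widetilde\Xi\in C_0^\infty(\R)$ and $\Xi\in C_0^\infty(\R^d)$ with values
in $[0,1]$ and equal to one on the unit ball. The regularized data are
\begin{align*}
  & f_\sigma(u) = \int_0^u\big(\Gamma_\sigma*(f'\mathrm{1}_{[0,\infty)})\big)(v)
  \widetilde\Xi(\sigma v)dv, \qquad
  \rho_\sigma^0(x) = \kappa_\sigma(W_\sigma*\rho^0)(x)\Xi(\sigma x), \\
  & \K_\zeta = \tK_\zeta*W_\zeta, \qquad \tK_\zeta=\K\omega_\zeta.
\end{align*}
Here, $\kappa_\sigma$ is determined by $\|\rho_\sigma^0\|_1=\|\rho^0\|_1$
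(we consider those $\sigma$ for which this is possible, which includes all
small $\sigma$). The cutoff $\omega_\zeta:\R^d\to[0,1]$ equals one for
$|x|\le1/\zeta$, vanishes for $|x|\ge 2/\zeta$, and has Lipschitz constant at
most $2\zeta$. Note that $f'_\sigma$ and $\rho_\sigma^0$ are nonnegative,
smooth, and compactly supported.

Whenever particles are considered, we suppose that $\|\rho^0\|_1=1$. Let
$B_1,\ldots,B_N$ be independent Brownian motions in $\R^d$. Let
$\xi_1,\ldots,\xi_N$ have the density $\rho_\sigma^0$ and be independent of
each other and of the Brownian motions. The {\em microscopic system} reads as
\begin{equation}\label{1.X}
\begin{aligned}
  & dX_i^N = -\big(\na\K_\zeta*f_\sigma(u_i)\big)(X_i^N,t)dt
  + \sqrt{2\sigma}dB_i, \quad X_i^N(0)=\xi_i, \\
  & \mbox{where }u_i(x,t) = \frac1N\sum_{j\neq i}W_\beta(x-X_j^N(t)),
  \quad i=1,\ldots,N.
\end{aligned}
\end{equation}
Its drift is a bounded Lipschitz function of the positions, so there is a
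unique strong solution. It is compared with the {\em macroscopic system}
\begin{equation}\label{1.hatX}
  d\widehat X_i^N = -V_\sigma(\widehat X_i^N,t)dt + \sqrt{2\sigma}dB_i,
  \quad \widehat X_i^N(0)=\xi_i,
\end{equation}
whose drift comes from the viscous equation
\begin{equation}\label{1.rho}
  \pa_t\rho_\sigma = \sigma\Delta\rho_\sigma + \diver(\rho_\sigma V_\sigma),
  \quad V_\sigma=\na\K*f_\sigma(\rho_\sigma), \quad
  \rho_\sigma(0)=\rho_\sigma^0.
\end{equation}
Both problems are uniquely solvable by Theorem \ref{thm.rho} and
Remark \ref{rem.uniq} below.

\subsection{State of the art}

Weak solutions to \eqref{1.eq} were constructed by Caffarelli and V\'azquez
\cite{CaVa11} for linear $f$ and by Biler, Imbert, and Karch \cite{BIK15} for
powers. Nonlinear mobilities are treated in \cite{STV19}. In the last two
works, the viscous approximations are obtained, as here, from a fixed-point
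argument in Duhamel's formula.

Moderate interactions go back to Oelschl\"ager \cite{Oel85}. The only
derivation of \eqref{1.eq} for general $f$ that we know is \cite{CHJZ}. There,
a third particle system is placed between \eqref{1.X} and \eqref{1.hatX}, and
its density is compared with $\rho_\sigma$ in $W^{2,p}$. This takes third-order
parabolic estimates and fractional Gagliardo--Nirenberg inequalities.
The construction of $\rho_\sigma$ uses two more regularizations, and the limit
$\sigma\to0$ relies on the div-curl lemma.

We follow instead the semigroup approach of Flandoli, Leimbach, and Olivera
\cite{FLO19}, in which Duhamel's formula is written for the smoothed empirical
measure. The work closest to Section \ref{sec.mean} is that of Olivera,
Richard, and Toma\v{s}evi\'c \cite{ORT23}, who made this approach quantitative
and deduced estimates for the trajectories; see also \cite{HJMRZ} for kinetic
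models. In our notation, the Riesz kernels in \cite{ORT23} correspond to
$s>1/2$, the function $f$ is linear, and the estimates in expectation require
a truncated drift. Recently, Kim and Park \cite{KiPa26} derived the local
porous-medium equation in the whole regime $N\beta^d\to\infty$ by a modulated
free energy method, which exploits the gradient-flow structure of their
particle system. We do not aim at the optimal scaling.

\subsection{Main results and key ideas}

Our hypotheses are:
\begin{enumerate}
\item[(H1)] Parameters: $d\ge2$ and $0<s<1$. We set $m:=2d/(d-2s)>2$.
\item[(H2)] Initial datum: $0\le\rho^0\in L^1(\R^d)\cap L^\infty(\R^d)$ and
$\int_{\R^d}\rho^0|x|^m dx<\infty$. The trivial case $\rho^0=0$ is excluded.
\item[(H3)] Nonlinearity: $f\in C^1([0,\infty))$, $f'\ge0$, and $f(0)=0$.
\end{enumerate}
In \cite{CHJZ}, it is assumed in addition that $uf(u)$ is strictly convex.
The entropy density is
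$$
  h(u)=\int_0^u\int_1^v\frac{f'(r)}{r}drdv,\quad u\ge 0.
$$

\begin{theorem}[Existence of weak solutions]\label{thm.ex}
Under (H1)--(H3), there is a function $\rho\ge0$ with the following properties,
where $D(t):=\|\na(-\Delta)^{-s/2}f(\rho(t))\|_2^2$.
\begin{enumerate}
\item[(i)] $\rho\in L^\infty(0,\infty;L^1\cap L^\infty)$,
$\pa_t\rho\in L^2(0,\infty;H^{-1})$, and $\int_0^TDdt\le C\log(2+T)$ for all
$T>0$. Moreover, $\int_0^\infty Ddt<\infty$ if
\begin{equation}\label{1.dini}
  \int_0^1\frac{f'(r)}{r}dr<\infty.
\end{equation}
\item[(ii)] For all $T>0$ and $\phi\in L^2(0,T;H^1)$,
$$
  \int_0^T\langle\pa_t\rho,\phi\rangle dt
  + \int_0^T\int_{\R^d}\rho\na(-\Delta)^{-s}f(\rho)\cdot\na\phi\,dxdt = 0.
$$
\item[(iii)] $\rho\in C^0([0,\infty);H^{-1})$ and $\rho(0)=\rho^0$.
\item[(iv)] For every $t>0$, we have $\|\rho(t)\|_1=\|\rho^0\|_1$,
$\|\rho(t)\|_\infty\le\|\rho^0\|_\infty$, and
$$
  \int_{\R^d}\rho(t)|x|^mdx\le C(1+t)^m, \qquad
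  \int_{\R^d}h(\rho(t))dx + \int_0^tDd\tau \le \int_{\R^d}h(\rho^0)dx.
$$
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{CHJZ} with one exception: there,
$\int_0^\infty Ddt<\infty$ is asserted without condition \eqref{1.dini}. That
assertion is false. Proposition \ref{prop.sharp} shows that, under the
hypotheses of \cite{CHJZ}, {\em no} weak solution has this property when
\eqref{1.dini} fails. For instance, \eqref{1.dini} holds for $f(u)=u^p$ with
$p>1$ but not for $f(u)=u$, in which case the self-similar solutions satisfy
$D(t)=c/t$ by scaling. Thus, Theorem \ref{thm.ex} gives the complete original
statement whenever it is true, and all its other assertions in the remaining
cases.

The a priori estimates behind Theorem \ref{thm.ex} (convex functionals,
entropy, moment of order $m$) are those of \cite{CaVa11,CHJZ}. For the limit
$\sigma\to0$, we observe that strong convergence of $\rho_\sigma$ in a Lebesgue
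space is not needed. It suffices that $f_\sigma(\rho_\sigma)$ converges
strongly, and this follows from monotonicity and the duality between $H^{s-1}$
and $H^{1-s}$. The argument is a variant of Minty's trick; compare
\cite{ACM17,Mou16}.

\begin{theorem}[Error estimate]\label{thm.error}
Assume (H1)--(H3) and $\|\rho^0\|_1=1$, and fix $\sigma$ and $T>0$. There is
$C>0$, independent of $N$, $\beta$, and $\zeta$, such that for all
$\zeta>0$ and $\beta\in(0,1)$ with $\beta^{-3d-7}\le N$,
$$
  \E\bigg(\sup_{0\le t\le T}\max_{i=1,\ldots,N}
  |(X_i^N-\widehat X_i^N)(t)|\bigg) \le C\big(\beta+\min\{\zeta,1\}\big).
$$
Furthermore, $\widehat X_i^N(t)$ has the density $\rho_\sigma(t)$.
\end{theorem}

In \cite[Theorem 2]{CHJZ}, the bound is $C(\beta+\zeta^a)$ with
$a=\min\{1,d-2s\}$, under the conditions $\beta^{-3d-7}\le\eps\log N$ and
$\zeta^{-2s-1}\le C_1N^{1/4}$. Since $\min\{\zeta,1\}\le\zeta^a$, that result
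follows with $\eps=1$, and the condition on $\zeta$ is superfluous.

The proof rests on a count of derivatives. Convolution with $\na\K$ has order
$1-2s$, so it turns square-integrable $C^{1-s}$ functions into bounded ones.
Conversely, the heat flow turns the divergence of a bounded flux into a
$C^{1-s}$ function, at the cost of the integrable factor $t^{s/2-1}$. Hence,
fluxes never have to be differentiated. This one mechanism gives the existence
of $\rho_\sigma$, the Lipschitz continuity of $V_\sigma$, and the comparison
with the particles. The noise is subtracted before Duhamel's formula is
applied, as is customary for equations with additive noise. The only
probabilistic estimate is then Doob's inequality for a single martingale.

\begin{theorem}[Propagation of chaos]\label{thm.chaos}
Assume (H1)--(H3) and $\|\rho^0\|_1=1$. Denote by
$\mathrm{P}^k_{N,\sigma,\beta,\zeta}(t)$ the law of
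$(X_1^N,\ldots,X_k^N)(t)$. There are a sequence $\sigma\to0$ and a solution
$\rho$ as in Theorem \ref{thm.ex} such that for all $k\in\N$,
$$
  \lim_{\sigma\to0}\ \lim_{N\to\infty,\,(\beta,\zeta)\to0}
  \mathrm{P}^k_{N,\sigma,\beta,\zeta}(t) = (\rho(t)dx)^{\otimes k}.
$$
The inner limit is subject to $\beta^{-3d-7}\le N$. Both limits hold in the
$1$-Wasserstein distance, and hence weakly, uniformly on bounded time
intervals.
\end{theorem}

Section \ref{sec.rho} treats the viscous equation and proves Theorem
\ref{thm.ex}. Theorems \ref{thm.error} and \ref{thm.chaos} are proved in
Section \ref{sec.mean}. Appendix \ref{sec.aux} lists the textbook facts that we
use. Appendix \ref{sec.sharp} shows that \eqref{1.dini} is necessary; it is not
needed for the three theorems.

\subsection*{Notation}

Function spaces and integrals without a domain refer to $\R^d$, and
$\|\cdot\|_p$ is the norm of $L^p$. We write $\jx=(1+|x|^2)^{1/2}$ and
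$u_+=\max\{u,0\}$. The bilinear form $\cE$ of $(-\Delta)^{1-s}$ is recalled in
\eqref{a.form}. All constants may depend on $d$, $s$, $f$, $\rho^0$, and the
fixed functions $\Gamma_1$, $W_1$, $\Xi$, $\widetilde\Xi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Analysis of the diffusion equations}\label{sec.rho}

Fluxes are measured in $\cY=L^2\cap L^\infty$ and densities in
$\cX=L^2\cap C^{1-s}_b$, with the norms
$$
  \|u\|_\cY=\|u\|_2+\|u\|_\infty, \qquad \|u\|_\cX=\|u\|_\cY+[u], \qquad
  [u]=\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{1-s}}.
$$
The heat semigroup $S_t=e^{\sigma t\Delta}$ does not increase these norms. We
solve \eqref{1.rho} in the form
\begin{equation}\label{2.mild}
  \rho_\sigma(t)=S_t\rho_\sigma^0+\cI[\rho_\sigma V_\sigma](t), \quad
  \mbox{where }\cI[g](t):=\int_0^t\diver S_{t-\tau}g(\tau)d\tau.
\end{equation}

\begin{theorem}[Viscous equation]\label{thm.rho}
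Under (H1)--(H3), equation \eqref{2.mild} has a unique solution
$\rho_\sigma\in C^0([0,\infty);\cX)$. For every $T>0$, the following holds on
$[0,T]$.
\begin{enumerate}
\item[(i)] The functions $\rho_\sigma$ and $V_\sigma$ are bounded and Lipschitz
continuous in $x$, uniformly in $t$. Moreover,
$\rho_\sigma\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ solves \eqref{1.rho} a.e.
\item[(ii)] $0\le\rho_\sigma\le\kappa_\sigma\|\rho^0\|_\infty$,
$\|\rho_\sigma(t)\|_1=\|\rho^0\|_1$, and $\int\rho_\sigma(t)\jx^mdx$ is bounded.
\item[(iii)] If $F\in C^1([0,\infty))$ is convex, $F(0)=0$, $F'$ is Lipschitz
continuous, and $G(u)=\int_0^uvF''(v)dv$, then
\begin{equation}\label{2.energy}
  \frac{d}{dt}\int F(\rho_\sigma)dx
  \le -\cE\big(G(\rho_\sigma),f_\sigma(\rho_\sigma)\big)\le0.
\end{equation}
\end{enumerate}
\end{theorem}

In Sections \ref{sec.basic} and \ref{sec.exist}, constants may depend on
$\sigma$ and $T$.

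\subsection{Basic estimates}\label{sec.basic}

We set $\K_0=\tK_0=\K$.

\begin{lemma}\label{lem.basic}
Let $u,v\in\cX$, $g\in L^\infty(0,T;\cY)$, and $0\le\zeta\le1$. Then
$\cI[g]\in C^0([0,T];\cX)$ and, with $C$ independent of $\zeta$,
\begin{align}
  \|\na\K_\zeta*u\|_\infty &\le C\|u\|_\cX, \label{2.K} \\
  \|f_\sigma(u)-f_\sigma(v)\|_\cX &\le C(1+\|v\|_\cX)\|u-v\|_\cX, \label{2.f} \\
  \|\cI[g](t)\|_\cX &\le C\int_0^t(t-\tau)^{s/2-1}\|g(\tau)\|_\cY d\tau.
  \label{2.I}
\end{align}
\end{lemma}

\begin{proof}
Since $|\na\omega_\zeta(y)|\le4/|y|$, we have
$|\na\tK_\zeta(y)|\le C|y|^{2s-d-1}$. On the unit ball, $\tK_\zeta=\K$ is even.
The distributional gradient of $\tK_\zeta$ is therefore a principal value, and
$$
  (\na\tK_\zeta*u)(x) = \int_{|y|<1}\na\K(y)\big(u(x-y)-u(x)\big)dy
  + \int_{|y|>1}\na\tK_\zeta(y)u(x-y)dy.
$$
The first integrand is bounded by $C[u]|y|^{s-d}$. The second integral is
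bounded by $C\|u\|_2$, because $2(d+1-2s)>d$. Convolution with $W_\zeta$
preserves the bound, which gives \eqref{2.K}.

The function $\Phi(p,q)=f_\sigma(p+q)-f_\sigma(p)$ satisfies
$|\Phi|+|\pa_p\Phi|\le C|q|$ and $|\pa_q\Phi|\le C$. Hence,
$|\Phi(v,u-v)|\le C|u-v|$ and
$[\Phi(v,u-v)]\le C[v]\|u-v\|_\infty+C[u-v]$. This is \eqref{2.f}.

The $k$th derivatives of the heat kernel have $L^1$ norm $Ct^{-k/2}$. By Young's
convolution inequality and $[u]\le 2\|u\|_\infty^s\|\na u\|_\infty^{1-s}$, the
operator $\diver S_t:\cY\to\cX$ has norm at most $Ct^{s/2-1}$ for $t\le T$, and
it is norm continuous in $t>0$. This shows \eqref{2.I}. Finally, $\cI[g]$ is
continuous, being the time convolution of an integrable and a bounded function.
\end{proof}

\subsection{Proof of Theorem \ref{thm.rho}}\label{sec.exist}

We omit the index $\sigma$ in $\rho_\sigma$ and $V_\sigma$.

{\em Step 1: Fixed point.}
By \eqref{2.K} and \eqref{2.f}, the map $J(u)=u\na\K*f_\sigma(u)$ from $\cX$ to
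$\cY$ is Lipschitz continuous on bounded sets, and
\begin{equation}\label{2.J}
  \|J(u)\|_\cY\le C\|u\|_\cY\|u\|_\cX.
\end{equation}
Uniqueness follows from \eqref{2.I} and the Gronwall inequality of Lemma
\ref{lem.gron}. For the existence, let $R>\|\rho_\sigma^0\|_\cX$ and
$J_R(u)=J(u\min\{1,R/\|u\|_\cX\})$. This map is globally Lipschitz continuous.
By \eqref{2.I}, the map $\rho\mapsto S_t\rho_\sigma^0+\cI[J_R(\rho)]$ has
Lipschitz constant $C(R)\Lambda^{-s/2}$ on $C^0([0,T];\cX)$ with the norm
$\sup_te^{-\Lambda t}\|\rho(t)\|_\cX$. Choosing $\Lambda$ large, we obtain a
fixed point $\rho$. Let $[0,t_R]\subset[0,T]$ be the largest interval on which
$\|\rho(t)\|_\cX\le R$. There, $\rho$ solves \eqref{2.mild}. We verify
(i)--(iii) on $[0,t_R]$ and then show that $t_R=T$ for large $R$.

{\em Step 2: Regularity.}
The translate $\rho(\cdot+z,t)$ solves \eqref{2.mild} with translated initial
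datum. Hence, by Lemma \ref{lem.gron},
$$
  \|\rho(\cdot+z,t)-\rho(\cdot,t)\|_\cX
  \le C(R)\|\rho_\sigma^0(\cdot+z)-\rho_\sigma^0\|_\cX\le C(R)|z|.
$$
Thus, $\na\rho$ is bounded in $\cY$, and $V$ is bounded and Lipschitz continuous
by \eqref{2.K} and \eqref{2.f}. Consequently, $\rho$ solves the heat equation
with the source $\diver(\rho V)\in L^\infty(0,t_R;L^2)$, and (i) follows from
Plancherel's theorem.

{\em Step 3: Sign, mass, and moment.}
Testing \eqref{1.rho} with $\rho_-=\min\{\rho,0\}$ gives
$(d/dt)\|\rho_-\|_2^2\le(2\sigma)^{-1}\|V\|_\infty^2\|\rho_-\|_2^2$, so
$\rho\ge0$. Let $\phi=\jx^ke^{-\eps\jx}$ with $k\in\{0,m\}$ and $0<\eps<1$. Then
\begin{equation}\label{2.weight}
  \frac{d}{dt}\int\rho\phi\,dx = \int\rho(\sigma\Delta\phi-V\cdot\na\phi)dx.
\end{equation}
As $|\na\phi|+|\Delta\phi|\le C(k+\eps)\phi$, the ratio
$\int\rho(t)\phi\,dx/\int\rho_\sigma^0\phi\,dx$ lies between
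$e^{-C(R)(k+\eps)t}$ and $e^{C(R)(k+\eps)t}$. The limit $\eps\to0$ yields the
conservation of mass for $k=0$ and the moment bound for $k=m$. By dominated
convergence, \eqref{2.weight} also holds for $\phi=\jx^m$.

{\em Step 4: Upper bound and continuation.}
We test \eqref{1.rho} with $F'(\rho)-F'(0)$ and use the conservation of mass:
$$
  \frac{d}{dt}\int F(\rho)dx
  = -\sigma\int F''(\rho)|\na\rho|^2dx-\int\na G(\rho)\cdot Vdx.
$$
The last integral equals $\cE(G(\rho),f_\sigma(\rho))$. It is nonnegative by
\eqref{a.form}, since $G$ and $f_\sigma$ are nondecreasing. This proves (iii).
The choice $F(u)=(u-\kappa_\sigma\|\rho^0\|_\infty)_+^2$ completes (ii).

In particular, $\|\rho(t)\|_\cY$ is bounded independently of $R$, so that
\eqref{2.J} is a linear bound in $\|\rho\|_\cX$. By \eqref{2.mild},
\eqref{2.I}, and Lemma \ref{lem.gron}, we have $\|\rho(t)\|_\cX\le C$ on
$[0,t_R]$, with $C$ independent of $R$. For $R>C$, continuity forces $t_R=T$.
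Since $T$ is arbitrary, the theorem is proved. \qed

\begin{remark}\label{rem.uniq}
There is no other weak solution $\tilde\rho$ to \eqref{1.rho} in the class
$L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, so
$\rho_\sigma$ is the function considered in \cite{CHJZ}. Indeed, let
$v=\tilde\rho-\rho_\sigma$ and $g=f_\sigma(\tilde\rho)-f_\sigma(\rho_\sigma)$.
Since $\na\rho_\sigma$ is bounded, $|\na g|\le C(|v|+|\na v|)$. We estimate the
frequencies $|\xi|\le R$ of $\na\K*g$ in $L^\infty$ and the others in $L^2$.
This bounds the difference of the fluxes:
$$
  \|vV_\sigma+\tilde\rho\,\na\K*g\|_2\le C(R)\|v\|_2+CR^{-2s}\|\na v\|_2.
$$
Testing the equation for $v$ with $v$ and taking $R$ large gives
$(d/dt)\|v\|_2^2\le C\|v\|_2^2$, so $v=0$.
\end{remark}

\subsection{Entropy and moment estimates}

In the rest of Section \ref{sec.rho}, constants are independent of $\sigma$ and
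of time. Since $(W_\sigma*\rho^0)\Xi(\sigma\cdot)\to\rho^0$ in $L^1$, we have
$\kappa_\sigma\to1$ and $\rho_\sigma^0\to\rho^0$ in $L^1$ as $\sigma\to0$. We
take $\sigma$ so small that $\kappa_\sigma\le2$. Then
$\int\rho_\sigma^0\jx^mdx\le C$ and $\rho_\sigma\le L:=1+2\|\rho^0\|_\infty$.
By the definition of $f_\sigma$,
\begin{equation}\label{2.fsigma}
  0\le f_\sigma'\le C\quad\mbox{and}\quad f'_\sigma\to f'
  \mbox{ pointwise in }(0,L].
\end{equation}
We set $w_\sigma=f_\sigma(\rho_\sigma)$ and $D_\sigma=\cE(w_\sigma,w_\sigma)$,
and we define $h_\sigma$ like $h$ with $f_\sigma$ in place of $f$. Then
$0\le w_\sigma\le C\rho_\sigma$, and $\|V_\sigma\|_m\le CD_\sigma^{1/2}$ by
\eqref{a.sob}.

\begin{lemma}\label{lem.ent}
For all $t>0$,
\begin{align}
  & \int h_\sigma(\rho_\sigma(t))dx+\int_0^tD_\sigma d\tau
  \le\int h_\sigma(\rho_\sigma^0)dx, \label{2.ent} \\
  & \int_0^tD_\sigma d\tau\le C\log(2+t), \qquad
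  \int\rho_\sigma(t)\jx^mdx\le C(1+t)^m. \label{2.unif}
\end{align}
\end{lemma}

\begin{proof}
Let $F_\delta(u)=\int_0^u\int_1^vf_\sigma'(r)(r+\delta)^{-1}drdv$, so that
$F_0=h_\sigma$. The inequality $u\log(g/u)\le g$ with $g=\jx^{-d-1}$ shows that
for $\delta\ge0$, $u\in[0,L]$, and $x\in\R^d$,
\begin{equation}\label{2.h}
  |F_\delta(u)|\le C\int_0^u|\log v|dv\le Cu(1+\log\jx)+C\jx^{-d-1}.
\end{equation}
We integrate \eqref{2.energy} with $F=F_\delta$ in time and let
$\delta\downarrow0$. The entropy terms converge by \eqref{2.h} and dominated
convergence. Since $uF_\delta''(u)\uparrow f_\sigma'(u)$, the double integral in
\eqref{a.form} converges monotonically. This gives \eqref{2.ent}.

Set $A(t)=\int_0^tD_\sigma d\tau<\infty$ and
$y(t)=(\int\rho_\sigma(t)\jx^mdx)^{1/m}$. By \eqref{2.weight} with $\phi=\jx^m$
and H\"older's inequality for the measure $\rho_\sigma dx$,
$$
  (y^m)'\le C\int\rho_\sigma\jx^{m-1}(1+|V_\sigma|)dx
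  \le Cy^{m-1}(1+\|V_\sigma\|_m)\le Cy^{m-1}(1+D_\sigma).
$$
Hence, $y\le C(1+t+A)$. On the other hand, \eqref{2.ent}, \eqref{2.h}, and
Jensen's inequality give
$$
  A\le C+C\int\rho_\sigma\log\jx\,dx\le C\log(2+y)\le C\log(2+t)+C\log(1+A).
$$
The last term is at most $A/2+C$, and \eqref{2.unif} follows.
\end{proof}

\subsection{Flux estimate for large times}

By Lemma \ref{lem.ent} and
$\|\rho_\sigma V_\sigma\|_2\le\|\rho_\sigma\|_{d/s}\|V_\sigma\|_m$, the flux is
bounded in $L^2(0,T;L^2)$ for every finite $T$. The next lemma serves only to
reach $T=\infty$, as required for $\pa_t\rho$ in Theorem \ref{thm.ex} (i). Its
first step is an integral form of the nonlinear maximum principles of
\cite{CoVi12,CoCo04}.

\begin{lemma}\label{lem.flux}
We have $\int_0^\infty\|\rho_\sigma V_\sigma\|_2^2dt\le C$.
\end{lemma}

\begin{proof}
We omit the index $\sigma$ in $\rho_\sigma$, $w_\sigma$, $V_\sigma$, and
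$D_\sigma$, and we set $\nu=(2-2s)/d\in(0,1)$.

{\em Step 1: A decreasing upper bound.}
Let $\lambda>0$, $\ell=f_\sigma(\lambda)$, and
$G(u)=\frac12(u^2-\lambda^2)_+\ge\lambda(u-\lambda)_+$. We claim that, with
$c_0>0$ independent of $\lambda$, $\sigma$, and $t$,
\begin{equation}\label{2.lower}
  \cE(G(\rho),w)\ge c_0\lambda\ell^{1+\nu}\|(\rho-\lambda)_+\|_1.
\end{equation}
We may assume that $\ell>0$. The set $\{w>\ell/2\}$ has measure at most
$C_1/\ell$. Given $x$ with $\rho(x)>\lambda$, consider the ball centered at $x$
with volume $2C_1/\ell$. On at least half of it, we have $w(y)\le\ell/2$. Such
points $y$ satisfy $G(\rho(y))=0$, $w(x)-w(y)\ge\ell/2$, and
$|x-y|^{-d-2+2s}\ge c\ell^{1+\nu}$. The integrand in \eqref{a.form} is
nonnegative, and keeping only these pairs $(x,y)$ proves \eqref{2.lower}.

Now let $\lambda(t)>0$ solve $\lambda'=-c_0\lambda\ell^{1+\nu}$, $\lambda(0)=L$,
where $\ell(t)=f_\sigma(\lambda(t))$. Testing \eqref{1.rho} with
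$(\rho-\lambda)_+$ yields
$$
  \frac12\frac{d}{dt}\|(\rho-\lambda)_+\|_2^2
  \le-\lambda'\|(\rho-\lambda)_+\|_1-\cE(G(\rho),w)\le0.
$$
Therefore, $\rho\le\lambda$ and $w\le\ell$. As $\ell\le C\lambda$ and $\ell$ is
nonincreasing, $t\ell(t)^{2+\nu}\le-C\int_0^t\lambda'd\tau\le C$. In
particular, $\ell(t)\le C(1+t)^{-1/3}$.

{\em Step 2: Splitting of the velocity.}
Since $\nu<1$ and $d>2s$, we can fix $\theta$ with
$$
  \frac{1+\nu}{2}<\theta<\min\Big\{1,\frac{d+1-2s}{d}\Big\},
  \quad\mbox{and we set }\gamma=2\theta-1-\nu>0.
$$
The function $\K*\na W_1$ is bounded by $C\jx^{2s-d-1}$ and hence belongs to
$L^{1/\theta}$. For $0<r\le1$, scaling and interpolation between $L^1$ and
$L^\infty$ give
$$
  \|W_r*V\|_\infty\le\|\K*\na W_r\|_{1/\theta}\|w\|_{1/(1-\theta)}
  \le Cr^{-d-1}\ell^\theta.
$$
By Plancherel's theorem, $\|V-W_r*V\|_2^2\le Cr^{2s}D$. We use
$\|\rho\|_2^2\le C\lambda$ and choose $r=(1+t)^{-\gamma/(6d+6)}$, so that
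$r^{-2d-2}\ell^\gamma\le C$. Then
$$
  \|\rho V\|_2^2\le Cr^{2s}D+Cr^{-2d-2}\lambda\ell^{2\theta}
  \le C(1+t)^{-s\gamma/(3d+3)}D-C\lambda'.
$$
The first term is integrable over $(0,\infty)$, as we see by summing
\eqref{2.unif} over dyadic time intervals. The integral of $-\lambda'$ is at
most $L$.
\end{proof}

\subsection{Limit $\sigma\to0$ and proof of Theorem \ref{thm.ex}}
\label{sec.limit}

Let $Q_T=\R^d\times(0,T)$, where $T>0$ is arbitrary.

{\em Step 1: Convergence of $\rho_\sigma$.}
The spatial Fourier transforms $\widehat\rho_\sigma(\xi,t)$ are uniformly
bounded and satisfy
$$
  |\na_\xi\widehat\rho_\sigma|\le\int\rho_\sigma|x|dx\le C(1+t), \quad
  |\pa_t\widehat\rho_\sigma|\le|\xi|^2\|\rho_\sigma\|_1
  +|\xi|\|\rho_\sigma V_\sigma\|_1\le C|\xi|^2+C|\xi|D_\sigma^{1/2}.
$$
By \eqref{2.unif} and the Arzel\`a--Ascoli theorem, they converge locally
uniformly in $\R^d\times[0,\infty)$ along a sequence $\sigma\to0$. As
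$\|\rho_\sigma(t)\|_2\le C$, the frequencies $|\xi|>R$ contribute at most
$CR^{s-1}$ to the $H^{s-1}$ norm. Thus, for some function $\rho$,
\begin{equation}\label{2.conv}
  \rho_\sigma\to\rho\mbox{ in }C^0([0,T];H^{s-1}), \qquad
  \rho_\sigma(t)\rightharpoonup\rho(t)\mbox{ weakly in }L^2
  \mbox{ for every }t\ge 0.
\end{equation}
This gives (iii), the bounds $0\le\rho(t)\le\|\rho^0\|_\infty$, and the moment
estimate. The mass is conserved, since the moment bound excludes any loss at
infinity.

{\em Step 2: Convergence of $w_\sigma$.}
Let $w=f(\rho)$. By \eqref{2.fsigma} and dominated convergence,
$f_\sigma(\rho)\to w$ in $L^2(Q_T)$. Moreover, \eqref{2.fsigma} implies that
$|f_\sigma(p)-f_\sigma(q)|^2\le C(p-q)(f_\sigma(p)-f_\sigma(q))$ for
$p,q\in[0,L]$. Therefore,
$$
  \|w_\sigma-f_\sigma(\rho)\|_{L^2(Q_T)}^2
  \le C\int_0^T\|\rho_\sigma-\rho\|_{H^{s-1}}\|w_\sigma\|_{H^{1-s}}dt
  + C\bigg|\int_{Q_T}(\rho_\sigma-\rho)f_\sigma(\rho)dxdt\bigg|.
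$$
The first term tends to zero by \eqref{2.conv}, since $(w_\sigma)$ is bounded in
$L^2(0,T;H^{1-s})$ by \eqref{2.unif}. The second one pairs a weakly vanishing
sequence with a strongly convergent one. Hence, $w_\sigma\to w$ strongly in
$L^2(Q_T)$. Fatou's lemma yields
$\int_0^TDdt\le\liminf\int_0^TD_\sigma dt\le C\log(2+T)$.

{\em Step 3: The equation.}
We apply \eqref{a.split} to $w_\sigma-w$, integrate in time, and let first
$\sigma\to0$ and then $R\to\infty$. This shows that
$V_\sigma\to V:=\na(-\Delta)^{-s}w$ strongly in $L^2(Q_T)$. Since
$(\rho_\sigma)$ is uniformly bounded and converges weakly,
$\rho_\sigma V_\sigma\rightharpoonup\rho V$ weakly in $L^2(Q_T)$. Thus,
$\pa_t\rho=\diver(\rho V)$ in the sense of distributions. By Lemma
\ref{lem.flux}, $\rho V\in L^2(0,\infty;L^2)$. We obtain
$\pa_t\rho\in L^2(0,\infty;H^{-1})$ and (ii).

{\em Step 4: Entropy inequality.}
By \eqref{2.fsigma} and dominated convergence, $h_\sigma\to h$ uniformly on
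$[0,L]$. By \eqref{2.h} and the moment bound, the contribution of $\{|x|>R\}$ to
the entropies at a fixed time vanishes as $R\to\infty$, uniformly in $\sigma$.
On $\{|x|\le R\}$, we use the convexity of $h$ and \eqref{2.conv} at time $t$,
and the strong convergence of $\rho_\sigma^0$ at time zero. It follows that
$$
  \int h(\rho(t))dx\le\liminf_{\sigma\to0}\int h_\sigma(\rho_\sigma(t))dx,
  \qquad \int h_\sigma(\rho_\sigma^0)dx\to\int h(\rho^0)dx.
$$
Together with \eqref{2.ent} and Step 2, this completes (iv). Finally,
$h(u)\ge-u\int_0^1f'(r)r^{-1}dr$. Under \eqref{1.dini}, the entropy is therefore
bounded from below uniformly in time, and (iv) gives
$\int_0^\infty Ddt<\infty$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mean-field analysis}\label{sec.mean}

In this section, $\beta^{-3d-7}\le N$. Constants are deterministic and may
depend on $\sigma$ and $T$, but not on $N$, $\beta$, or $\zeta$. We drop the
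superscript $N$ and write
$$
  u(x,t)=\frac1N\sum_{i=1}^NW_\beta(x-X_i(t)), \qquad v=u-\rho_\sigma, \qquad
  b_i(t)=\big(\na\K_\zeta*f_\sigma(u_i)\big)(X_i(t),t).
$$
The paths of $v$ are continuous in $\cX$. Since
$\|W_\beta\|_\cX\le C\beta^{-d-1}$, we always have
\begin{equation}\label{3.crude}
  \|v(t)\|_\cX\le C\beta^{-d-1}, \qquad
  \|u(t)-u_i(t)\|_\cX\le CN^{-1}\beta^{-d-1}\le C\beta.
\end{equation}

\subsection{Estimate of the drift}

\begin{lemma}\label{lem.drift}
If $\zeta\le1$, then for $0\le t\le T$,
$$
  \Theta(t):=\max_{i=1,\ldots,N}|b_i(t)-V_\sigma(X_i(t),t)|
  \le C\big(\|v(t)\|_\cX+\beta+\zeta\big).
$$
\end{lemma}

\begin{proof}
With $w_\sigma=f_\sigma(\rho_\sigma)$, the field
$\na\K_\zeta*f_\sigma(u_i)-V_\sigma$ equals
$$
  \na\K_\zeta*\big(f_\sigma(u_i)-f_\sigma(\rho_\sigma)\big)
  + (W_\zeta*V_\sigma-V_\sigma)
  - W_\zeta*\na\big(\K(1-\omega_\zeta)\big)*w_\sigma.
$$
We bound the three terms uniformly in $x$. By \eqref{2.K}, \eqref{2.f}, and
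\eqref{3.crude}, the first one is at most $C(\|v\|_\cX+\beta)$. The second one
is at most $C\zeta$, as $V_\sigma$ is Lipschitz continuous. For the third one,
we use $\|w_\sigma\|_1\le C$ and
$\|\na(\K(1-\omega_\zeta))\|_\infty\le C\zeta^{d+1-2s}\le C\zeta$.
\end{proof}

\subsection{Estimate of $u-\rho_\sigma$}

\begin{lemma}\label{lem.dens}
There is $\zeta_0\in(0,1)$, depending on $\sigma$ and $T$, such that for
$\zeta\le\zeta_0$,
$$
  \E\Big(\sup_{0\le t\le T}\|v(t)\|_\cX\Big)\le C(\beta+\zeta).
$$
\end{lemma}

\begin{proof}
{\em Step 1: Equation for $v$.}
It\^o's formula for $W_\beta(x-X_i(t))$ gives
$$
  u(t)=W_\beta*\rho_\sigma^0+\int_0^t(\sigma\Delta u+\diver j)d\tau+M(t),
  \qquad j=\frac1N\sum_{i=1}^NW_\beta(\cdot-X_i)b_i,
$$
where
$$
  M(t)=\frac1N\sum_{i=1}^N\bigg(W_\beta(\cdot-\xi_i)-W_\beta*\rho_\sigma^0
  -\sqrt{2\sigma}\int_0^t\na W_\beta(\cdot-X_i)\cdot dB_i\bigg).
$$
For each path, $u-M$ solves the heat equation with the source
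$\diver(j+\sigma\na M)$ and the initial datum $W_\beta*\rho_\sigma^0$. We apply
Duhamel's formula and subtract \eqref{2.mild}:
\begin{equation}\label{3.v}
  v(t)=M(t)+S_t(W_\beta*\rho_\sigma^0-\rho_\sigma^0)
  +\cI[j-\rho_\sigma V_\sigma+\sigma\na M](t).
\end{equation}
Since $\rho_\sigma^0\in C_0^\infty$, the second term is at most $C\beta$ in
$\cX$.

{\em Step 2: The noise.}
The process $M$ is a continuous martingale in the Hilbert space
$H=H^{(d+3)/2}(\R^d)$. Let $Z=\sup_{t\le T}\|M(t)\|_H$. As $H$ embeds into
$H^1\cap W^{1,\infty}$, we have $\|M(t)\|_\cX+\|\na M(t)\|_\cY\le CZ$. The
summands of $M(0)$ are independent and centered, and the Brownian motions are
independent. Doob's inequality and It\^o's isometry \eqref{a.doob} yield
\begin{equation}\label{3.Z}
  \E Z^2\le\frac4N\big(\|W_\beta\|_H^2+2\sigma T\|\na W_\beta\|_H^2\big)
  \le CN^{-1}\beta^{-2d-5}\le C\beta^{d+2}.
\end{equation}

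{\em Step 3: The flux.}
We have
$$
  (j-\rho_\sigma V_\sigma)(x)=v(x)V_\sigma(x)
  +\frac1N\sum_{i=1}^NW_\beta(x-X_i)\big(b_i-V_\sigma(x)\big).
$$
If $W_\beta(x-X_i)\neq0$, then $|x-X_i|\le C\beta$ and hence
$|b_i-V_\sigma(x)|\le\Theta+C\beta$. Since $W_\beta\ge0$, it follows that
$|j-\rho_\sigma V_\sigma|\le C|v|+(\Theta+C\beta)u$ pointwise. If
$\|v(t)\|_\cX\le1$, then $\|u(t)\|_\cY\le C$, and Lemma \ref{lem.drift} gives
\begin{equation}\label{3.flux}
  \|(j-\rho_\sigma V_\sigma)(t)\|_\cY\le C\big(\|v(t)\|_\cX+\beta+\zeta\big).
\end{equation}

{\em Step 4: End of the proof.}
Fix a path. Let $t^*$ be the first time at which $\|v(t)\|_\cX\ge1$, and let
$t^*=T$ if there is no such time in $[0,T]$. By \eqref{3.v}, \eqref{2.I}, and
\eqref{3.flux},
$$
  \|v(t)\|_\cX\le C(\beta+\zeta+Z)+C\int_0^t(t-\tau)^{s/2-1}\|v(\tau)\|_\cX d\tau
  \quad\mbox{for }t\le t^*.
$$
Lemma \ref{lem.gron} shows that $\|v(t)\|_\cX\le C_0(\beta+\zeta+Z)$ on
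$[0,t^*]$ for some constant $C_0\ge1$. Set $\zeta_0=1/(4C_0)$. If $\beta$,
$\zeta$, and $Z$ are all at most $\zeta_0$, then $\|v(t^*)\|_\cX<1$. Hence,
$t^*=T$, and the bound holds on $[0,T]$. If $\beta>\zeta_0$ or $Z>\zeta_0$, then
\eqref{3.crude} gives $\|v\|_\cX\le C\beta$ or
$\|v\|_\cX\le C\beta^{-d-1}Z^2$, respectively. Because of
$Z\le\beta+Z^2/\beta$, we have in all cases
$$
  \sup_{0\le t\le T}\|v(t)\|_\cX\le C\big(\beta+\zeta+\beta^{-d-1}Z^2\big).
$$
It remains to take the expectation and to insert \eqref{3.Z}.
\end{proof}

\subsection{Proof of Theorems \ref{thm.error} and \ref{thm.chaos}}

\begin{proof}[Proof of Theorem \ref{thm.error}]
The Brownian motions cancel in the difference of \eqref{1.X} and \eqref{1.hatX}.
Since $V_\sigma$ is Lipschitz continuous,
$|(X_i-\widehat X_i)(t)|\le\int_0^t(\Theta+C|X_i-\widehat X_i|)d\tau$. By
Gronwall's lemma,
$$
  \sup_{0\le t\le T}\max_{i=1,\ldots,N}|(X_i-\widehat X_i)(t)|
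  \le C\sup_{0\le t\le T}\Theta(t).
$$
For $\zeta\le\zeta_0$, the error estimate follows from Lemmas \ref{lem.drift}
and \ref{lem.dens}. For $\zeta>\zeta_0$, scaling gives
$$
  |b_i|\le\big\|\K*|\na W_\zeta|\big\|_\infty\|f_\sigma(u_i)\|_1
  \le C\zeta^{2s-d-1}\le C,
$$
so that $\Theta\le C\le C\zeta_0^{-1}\min\{\zeta,1\}$, and the estimate holds as
well.

The law of $\widehat X_i(t)$ has not been used so far, and we can now identify
it. It does not depend on $i$, $N$, $\beta$, or $\zeta$. For
$\phi\in C_0^\infty$ and $\zeta\le\zeta_0$, Lemma \ref{lem.dens} and the error
estimate show that
$$
  \E\int u(t)\phi\,dx=\frac1N\sum_{i=1}^N\E(W_\beta*\phi)(X_i(t))
$$
differs by at most $C(\phi)(\beta+\zeta)$ from each of the numbers
$\int\rho_\sigma(t)\phi\,dx$ and $\E\phi(\widehat X_1(t))$. Letting
$\beta=\zeta=N^{-1/(3d+7)}\to0$, we see that these numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.chaos}]
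Let $d_{\rm W}$ be the $1$-Wasserstein distance; we identify densities with
measures. The processes $\widehat X_i$ are independent, so Theorem
\ref{thm.error} gives the inner limit:
$$
  \sup_{0\le t\le T}d_{\rm W}\big(\mathrm{P}^k_{N,\sigma,\beta,\zeta}(t),
  \rho_\sigma(t)^{\otimes k}\big)\le Ck(\beta+\zeta).
$$
For the outer limit, take the sequence $\sigma\to0$ from Section
\ref{sec.limit}, and let $t_\sigma\to t$ in $[0,T]$ along any subsequence. By
Step 1 there, the Fourier transforms of $\rho_\sigma(t_\sigma)$ and of
$\rho(t_\sigma)$ converge pointwise to that of $\rho(t)$. Their moments of order
$m>1$ are bounded, so both sequences converge to $\rho(t)$ with respect to
$d_{\rm W}$. As $[0,T]$ is compact, we conclude that
$$
  \sup_{0\le t\le T}d_{\rm W}\big(\rho_\sigma(t)^{\otimes k},
  \rho(t)^{\otimes k}\big)
  \le k\sup_{0\le t\le T}d_{\rm W}(\rho_\sigma(t),\rho(t))\to0,
$$
which is the claim.
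\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}

\section{Auxiliary results}\label{sec.aux}

\begin{lemma}[Singular Gronwall inequality]\label{lem.gron}
Let $t_0\le T$ and $A,B\ge0$. If a continuous function $\phi\ge0$ satisfies
$\phi(t)\le A+B\int_0^t(t-\tau)^{s/2-1}\phi(\tau)d\tau$ on $[0,t_0]$, then
$\phi\le C(B,T)A$ on $[0,t_0]$.
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ with $B\int_0^\infty t^{s/2-1}e^{-\Lambda t}dt\le1/2$. Then
$\mu=\max_te^{-\Lambda t}\phi(t)$ satisfies $\mu\le A+\mu/2$, so
$\phi\le2e^{\Lambda T}A$.
\end{proof}

{\em Fractional Sobolev spaces.} For $u,g\in H^{1-s}$, let $\cE(u,g)$ be the
$L^2$ product of $(-\Delta)^{(1-s)/2}u$ and $(-\Delta)^{(1-s)/2}g$. Thus,
$\cE(g,g)=\|\na(-\Delta)^{-s/2}g\|_2^2$. There is $c=c(d,s)>0$ such that
\cite[Section 3]{DPV12}
\begin{equation}\label{a.form}
  \cE(u,g)=c\iint\frac{(u(x)-u(y))(g(x)-g(y))}{|x-y|^{d+2-2s}}dxdy.
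\end{equation}
Let $g\in L^1\cap H^{1-s}$ and $R\ge1$. Splitting
$\int|\xi|^{2-4s}|\widehat g|^2d\xi$ at $|\xi|=1/R$ and $|\xi|=R$ and noting that
$d+2-4s>0$, we find that
\begin{equation}\label{a.split}
  \|\na(-\Delta)^{-s}g\|_2^2\le CR^{-(d+2-4s)}\|g\|_1^2+R^2\|g\|_2^2
  +R^{-2s}\cE(g,g).
\end{equation}
In particular, $\na(-\Delta)^{-s}g\in H^s$, and
$\int\na u\cdot\na(-\Delta)^{-s}g\,dx=\cE(u,g)$ for $u\in H^1$. The Sobolev
inequality $\|u\|_{2d/(d-2\gamma)}\le C\|(-\Delta)^{\gamma/2}u\|_2$ holds for
$u\in H^\gamma$ and $0<\gamma<1$ \cite[Theorem 6.5]{DPV12}. With $\gamma=s$ and
$\gamma=1-s$, it gives
\begin{equation}\label{a.sob}
  \|\na(-\Delta)^{-s}g\|_m+\|g\|_{2d/(d-2+2s)}\le C\cE(g,g)^{1/2}.
\end{equation}

{\em Probability.} Let $H$ be a separable Hilbert space and
$M(t)=M(0)+\sum_k\int_0^t\Phi_kdB^k$. Here, the $B^k$ are finitely many
independent real Brownian motions, $M(0)\in L^2(\Omega;H)$ is measurable at time
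zero, and the $\Phi_k$ are bounded, continuous, adapted $H$-valued processes.
Then $M$ is a continuous martingale, and \cite[Chapters 3 and 4]{DaZa14}
\begin{equation}\label{a.doob}
  \E\sup_{t\le T}\|M(t)\|_H^2\le4\E\|M(T)\|_H^2
  =4\E\|M(0)\|_H^2+4\sum_k\E\int_0^T\|\Phi_k\|_H^2dt.
\end{equation}
Finally, suppose that the Fourier transforms of a sequence of probability
measures converge pointwise to that of a probability measure, and that the
moments of some order larger than one are bounded. Then the sequence converges
with respect to $d_{\rm W}$, by L\'evy's continuity theorem and
\cite[Theorem 6.9]{Vil09}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Necessity of condition \eqref{1.dini}}\label{sec.sharp}

If \eqref{1.dini} fails, a spreading density loses an infinite amount of
entropy. We show that every weak solution has to dissipate this amount, using a
commutator estimate in the style of Constantin, E, and Titi \cite{CET94}.

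\begin{proposition}\label{prop.sharp}
Assume (H1)--(H3), let $uf(u)$ be strictly convex, and let \eqref{1.dini} fail.
Then no function $0\le\rho\in L^\infty(0,\infty;L^1\cap L^\infty)$ satisfies
both (ii)--(iii) of Theorem \ref{thm.ex} and $\int_0^\infty Ddt<\infty$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is such a function, with $\rho\le L$. Set $w=f(\rho)$ and
$V=\na(-\Delta)^{-s}w$. For $\delta>0$, define $F$ and $G$ by
$$
  G'(u)=uF''(u)=\min\{1,(u/\delta-1)_+\}f'(u), \quad F(0)=F'(0)=G(0)=0.
$$
We claim that for all $t>0$,
\begin{equation}\label{b.claim}
  \int F(\rho^0)dx\le\int F(\rho(t))dx+\int_0^tDd\tau.
\end{equation}
This leads to a contradiction. Indeed, $D(t_n)\to0$ for some $t_n\to\infty$.
Since $f(\delta)>0$, the bound for $w$ in \eqref{a.sob} shows that
$\int F(\rho(t_n))dx\le F(L)|\{\rho(t_n)>\delta\}|\to0$. Thus,
$\int F(\rho^0)dx\le\int_0^\infty Ddt$ for all $\delta$. But the failure of
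\eqref{1.dini} implies that $F(u)\uparrow\infty$ as $\delta\downarrow0$, for
every $u>0$.

To prove \eqref{b.claim}, we fix $\delta$ and write $g_r=W_r*g$. Since
$\pa_t\rho_r=\diver(\rho V)_r$,
\begin{align*}
  & \frac{d}{dt}\int F(\rho_r)dx=-\cE(G(\rho),w_r)+\int E_rdx, \quad\mbox{where}\\
  & E_r=\big(G(\rho_r)-G(\rho)\big)\diver V_r
  -F''(\rho_r)\na\rho_r\cdot\big((\rho V)_r-\rho_rV_r\big).
\end{align*}
As $0\le G'\le f'$, formula \eqref{a.form} gives $\cE(G(\rho),G(\rho))\le D$.
Also $\cE(w_r,w_r)\le D$, and hence $\cE(G(\rho),w_r)\le D$. It therefore
suffices to show that $E_r\to0$ in $L^1(Q_t)$ as $r\to0$.

Let $W_1$ be supported in $\{|z|\le R_1\}$ and define
$$
  \osc_rg(x)=\bigg(r^{-d}\int_{|z|\le R_1r}|g(x-z)-g(x)|^2dz\bigg)^{1/2}.
$$
Then $|g_r-g|+r|\na g_r|\le C\osc_rg$, and
$$
  |(\rho V)_r-\rho_rV_r|(x)=\bigg|\int W_r(z)\big(\rho(x-z)-\rho_r(x)\big)
  \big(V(x-z)-V(x)\big)dz\bigg|\le C\osc_rV(x).
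$$
Thus, $|E_r|\le Cr^{-1}\osc_r\rho\,\osc_rV$, and $E_r$ vanishes unless
$\max\{\rho,\rho_r\}\ge\delta$.

At the points $x$ where this maximum is at least $\delta$, we have
$\osc_r\rho\le C\osc_rw$. To see this, note that strict convexity gives
$f(u)<(uf(u))'$, that is, $f'(u)>0$ for $u>0$. Hence,
$|p-q|\le C|f(p)-f(q)|$ for $p,q\in[0,L]$ with $\max\{p,q\}\ge\delta/2$. This
settles the case $\rho(x)\ge\delta/2$. Otherwise,
$\delta/2\le W_r*(\rho-\delta/2)_+(x)\le C\osc_rw(x)$, while $\osc_r\rho\le C$.

Finally, $\|\osc_rg\|_2^2\le C\int\min\{1,r^2|\xi|^2\}|\widehat g|^2d\xi$ by
Plancherel's theorem. Since $w\in L^2(0,t;H^{1-s})$ and $V\in L^2(0,t;H^s)$,
dominated convergence gives
$$
  \|E_r\|_{L^1(Q_t)}\le Cr^{-1}\|\osc_rw\|_{L^2(Q_t)}\|\osc_rV\|_{L^2(Q_t)}
  =r^{-1}o(r^{1-s})o(r^s)\to0.
$$
This proves \eqref{b.claim}.
\end{proof}

\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

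\begin{thebibliography}{99}

\bibitem{ACM17} B.~Andreianov, C.~Canc\`es, and A.~Moussa. A nonlinear time
compactness result and applications to discretization of degenerate
parabolic-elliptic PDEs. {\em J. Funct. Anal.} 273 (2017). arXiv:1504.03891.

\bibitem{BIK15} P.~Biler, C.~Imbert, and G.~Karch. The nonlocal porous medium
equation: Barenblatt profiles and other weak solutions.
{\em Arch. Ration. Mech. Anal.} 215 (2015), 497--529.

\bibitem{CaVa11} L.~Caffarelli and J.~L.~V\'azquez. Nonlinear porous medium flow
with fractional potential pressure. {\em Arch. Ration. Mech. Anal.} 202 (2011),
537--565.

\bibitem{CHJZ} L.~Chen, A.~Holzinger, A.~J\"ungel, and N.~Zamponi. Analysis and
mean-field derivation of a porous-medium equation with fractional diffusion.
{\em Commun. Partial Differ. Equ.} 47 (2022), 2217--2269. arXiv:2109.08598.

\bibitem{CET94} P.~Constantin, W.~E, and E.~Titi. Onsager's conjecture on the
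energy conservation for solutions of Euler's equation.
{\em Commun. Math. Phys.} 165 (1994), 207--209.

\bibitem{CoVi12} P.~Constantin and V.~Vicol. Nonlinear maximum principles for
dissipative linear nonlocal operators and applications.
{\em Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem{CoCo04} A.~C\'ordoba and D.~C\'ordoba. A maximum principle applied to
quasi-geostrophic equations. {\em Commun. Math. Phys.} 249 (2004), 511--528.

\bibitem{DaZa14} G.~Da Prato and J.~Zabczyk. {\em Stochastic Equations in
Infinite Dimensions}. Second edition. Cambridge University Press, 2014.

\bibitem{DPV12} E.~Di Nezza, G.~Palatucci, and E.~Valdinoci. Hitchhiker's guide
to the fractional Sobolev spaces. {\em Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{FLO19} F.~Flandoli, M.~Leimbach, and C.~Olivera. Uniform convergence of
proliferating particles to the FKPP equation. {\em J. Math. Anal. Appl.} 473
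(2019), 27--52.

\bibitem{HJMRZ} Z.~Hao, J.-F.~Jabir, S.~Menozzi, M.~R\"ockner, and X.~Zhang.
Propagation of chaos for moderately interacting particle systems related to
singular kinetic McKean--Vlasov SDEs. arXiv:2405.09195, 2024.

\bibitem{KiPa26} I.~Kim and S.~Park. Convergence of particle systems to the
porous medium equation in the full moderate interaction regime.
arXiv:2612.15945, 2026.

\bibitem{Mou16} A.~Moussa. Some variants of the classical Aubin--Lions lemma.
{\em J. Evol. Equ.} 16 (2016). arXiv:1401.7231.

\bibitem{Oel85} K.~Oelschl\"ager. A law of large numbers for moderately
interacting diffusion processes. {\em Z. Wahrsch. Verw. Gebiete} 69 (1985),
279--322.

\bibitem{ORT23} C.~Olivera, A.~Richard, and M.~Toma\v{s}evi\'c. Quantitative
particle approximation of nonlinear Fokker--Planck equations with singular
kernel. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} 24 (2023). arXiv:2011.00537.

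\bibitem{STV19} D.~Stan, F.~del Teso, and J.~L.~V\'azquez. Existence of weak
solutions for a general porous medium equation with nonlocal pressure.
{\em Arch. Ration. Mech. Anal.} 233 (2019). arXiv:1609.05139.

\bibitem{Vil09} C.~Villani. {\em Optimal Transport. Old and New}. Springer,
Berlin, 2009.

\end{thebibliography}

\end{document}
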